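\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\NS}{NS}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Singular $K3$-quartics with 52 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex $K3$-quartic with non-empty singular locus contains at most $52$
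lines, and Degtyarev and Rams conjectured that only one surface attains this
bound. We prove that their surface is the only projectively rigid one that
does so. We also bound the number of lines in terms of the total Milnor number.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The subject of this paper is the extremal case of the bound on the number of
lines on a singular quartic. By a \emph{quartic} we mean a surface of
degree~$4$ in $\mathbb P^3(\mathbb C)$ with at worst Du Val singularities, and
we call it \emph{singular} if its singular locus is non-empty.

Degtyarev and Rams \cite[Theorem~1.1]{DR} proved that a singular quartic
contains at most $52$ lines. The bound is attained by a quartic $X_{52}$ with
two nodes, found by Degtyarev~\cite{D}. Its equation, due to Veniani
(see~\cite{D}), is
\[
z_0z_1(z_0^2+z_1^2+z_2^2+z_3^2)+z_2z_3(z_0^2+z_1^2-z_2^2-z_3^2)
=2z_2^2z_3^2-2z_0^2z_1^2-2z_0z_1z_2z_3.
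\]
It is conjectured in~\cite{DR} that there is no other example. Our principal
result is the following.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X$ be a singular quartic with $52$ lines. Then either
\begin{enumerate}
\item $X$ is projectively equivalent to $X_{52}$, or
\item $X$ belongs to a one-parameter family of singular quartics with $52$
lines whose very general member has Picard rank~$19$.
\end{enumerate}
In particular, $X_{52}$ is the only singular quartic with $52$ lines that is
projectively rigid, that is, cannot be deformed non-trivially together with its
lines.
\end{theorem}

The bound of~\cite{DR} comes from a computer search designed to find all
configurations of at least $53$ lines. The search also meets a configuration of
$52$ lines, provided that it contains what we call a \emph{visible triangle}
(Definition~\ref{def.visible}). A smooth quartic with $52$ lines need not have
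one: an example is the configuration $\mathbf Q'''_{52}$ of \cite[Table~1]{D},
in which every line has valency~$15$. We show, without any new machine
computation, that a singular point forces one.

\begin{theorem}[see \S\ref{proof.visible}]\label{th.visible}
Every singular quartic with $52$ lines contains a visible triangle.
\end{theorem}

Theorem~\ref{th.main} falls short of the full conjecture by case~(2). By
Theorem~\ref{th.visible}, the lattice of such a family would occur in the
saturation list of one of finitely many graphs of rank~$19$. These lists were
examined in~\cite{DR}, and no such family is mentioned there. However, the
printed summary of the output refers to the graphs of rank~$20$, so we do not
claim that case~(2) is excluded.

One of the steps of the proof improves the bound $52$ for quartics with larger
sets of singularities.

\begin{addendum}[see \S\ref{s.second}]\label{add.mu}
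If a quartic with total Milnor number $\mu$ contains $N$ lines, then
$3(68-N)^2\ge392\mu-1024$. Thus, $N\le50$, $46$, $44$, $41$ for $\mu\ge5$, $6$,
$7$, $8$, respectively.
\end{addendum}

\subsection{Contents of the paper}
In \S\ref{S.prelim} we fix the notation and state the results that we use,
including the precise input from the computation in~\cite{DR}. The next two
sections provide the tools: inequalities for the second and third moments of
the Gram matrix of the lines (\S\ref{S.moments}) and a lower bound on the rank
of a pair of pencils (\S\ref{S.pairs}). In \S\ref{S.invisible} we show that a
singular quartic with $52$ lines and no visible triangle has very special
valencies, and in \S\ref{S.balanced} we rule these out. The theorems are proved
in \S\ref{S.proofs}.

\subsection{History of the problem}
The bound of $64$ lines on a smooth quartic is due to Segre~\cite{Segre} and
Rams and Sch\"utt~\cite{RS}. Smooth quartics with more than $52$ lines were
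classified in~\cite{DIS}, and those with more than $48$ lines in~\cite{DR}.
Veniani~\cite{V} extended the bound $64$ to singular quartics, and it was
lowered to $52$ in~\cite{DR}. Surfaces of degree~$4$ with worse singularities
are treated in~\cite{DRnon}, and singular octics and sextics
in~\cite{DRoct,DRsext}. To our knowledge, no classification result for singular
quartics with $52$ lines has appeared.

Counting lines by means of the four pencils attached to a split plane goes back
to Segre, and the Euler number estimates are those of~\cite{RS,V}. Pairs of
pencils were studied by computer in~\cite{DIS,DR}. The second moment argument is
a refinement of Elkies' trick, see \cite[\S2.3]{DRnon}.

\section{Preliminaries}\label{S.prelim}

\subsection{Lines and pencils}
Let $X$ be a quartic, $\tilde X$ its minimal resolution, and $h\in\NS(\tilde X)$
the class of a plane section. We identify lines with their strict transforms.
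Two lines are \emph{adjacent}, or \emph{neighbors}, if $l\cdot l'=1$, that is,
if they meet at a smooth point of~$X$. The \emph{valency} $\val l$ is the number
of neighbors of~$l$. The \emph{rank} of a set of lines is that of the lattice
spanned by these lines and~$h$. A line is \emph{singular} if it contains a
singular point of~$X$, and \emph{regular} otherwise. A plane is \emph{split} if
its section is a union of lines.

For a singular point~$O$, let $n_O$ be the number of lines through~$O$ and $e_O$
the fundamental cycle. Then $e_O^2=-2$, and $e_O\cdot l$ is $1$ if $O\in l$ and
$0$ otherwise. By \cite[\S\S1,\,2]{V},
\begin{equation}\label{eq.V}
n_O\le8,\qquad \val l\le20,\qquad \val l\le13\ \text{ if $l$ is singular}.
\end{equation}
A line that is a multiple component of a plane section is singular and has no
neighbors outside this plane.

The planes through a line $l$ cut out an elliptic pencil on $\tilde X$. Let
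$\Pi(l)$ be the graph of the lines in its fibers. It contains all other lines
that meet $l$ in $\mathbb P^3$. If $l$ is regular, $\Pi(l)$ is the set of its
neighbors. A fiber contains at most three lines, and Kodaira's list gives the
following lower bounds on the Euler number of a fiber containing a given graph:
\begin{equation}\label{eq.Kodaira}
\begin{array}{ccccccc}
\bA_1&2\bA_1&3\bA_1&\bA_2&\bA_2+\bA_1&\bA_3&\tA_2\\
2&4&6&3&5&4&3
\end{array}
\end{equation}
We say that $\Pi(l)$ has \emph{type} $(p,q)$ if it has $q$ isolated vertices and
$p$ other connected components. Its \emph{weight} is $3p+q$. The weight is at
least $|\Pi(l)|$, with equality if and only if there is no component~$\bA_2$.
Since the Euler numbers of the fibers add up to~$24$,
\begin{equation}\label{eq.Euler}
3p+2q\le24,\qquad 2\val l\le24+\tau(l),
\end{equation}
where $\tau(l)$ is the number of triangles (triples of pairwise adjacent lines)
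containing~$l$.

\begin{lemma}\label{lem.48}
A singular quartic has at most $48$ regular lines.
\end{lemma}

\begin{proof}
Let $S$ be the primitive hull of the lattice spanned by $h$ and the regular
lines. It is orthogonal to all exceptional curves. Hence $\rank S\le19$, and a
very general deformation of $X$ preserving $S$ is a smooth quartic with
N\'eron--Severi lattice~$S$. If it has more than $48$ lines, then, by
\cite[Theorem~1.2 and Table~1]{DR}, the lattice
$S^\perp\subset H^2(\tilde X,\mathbb Z)$ is one of
\[
\bU(2)\oplus[24],\quad [-8]\oplus[4,2,4],\quad \bU(2)\oplus[28],\quad
\bU(5)\oplus[4].
\]
In the first three, all squares are divisible by~$4$. The last one does not
represent $-2$ modulo~$5$. This contradicts the fact that $e_O\in S^\perp$.
\end{proof}

\subsection{Triangles}\label{s.triangles}
Let $\Sigma=(c_1,c_2,c_3)$ be a triangle. It lies in a plane, whose section is
$c_1+c_2+c_3+s$ for a line~$s$. The triangle and its plane are of one of three
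kinds.
\begin{itemize}
\item[(I)] The line $s$ is adjacent to all $c_i$. Then all four lines are
regular.
\item[(II)] The four lines are distinct, and $s$ is adjacent to exactly two of
the others, say $c_1,c_2$. Then $c_1,c_2$ are regular, and $O=s\cap c_3$ is the
only singular point of $X$ in the plane. The plane contains two triangles.
\item[(III)] Either $s$ is one of the $c_i$, or it meets at least two of them at
singular points.
\end{itemize}
As in~\cite{DR}, let $\Pi$ consist of $\Sigma$ and the lines adjacent to none of
the~$c_i$, so that $\Pi=\Pi(s)$. Let $\sec_i$ be the set of lines adjacent to
$c_i$ and to no other line of~$\Sigma$, and put $t_i=|\sec_i|$. If $X$ has $52$
lines, then
\begin{equation}\label{eq.count}
|\Pi|+t_1+t_2+t_3=
\begin{cases}51&\text{for kinds I and II},\\52&\text{for kind III}.\end{cases}
\end{equation}
For kind I, the four valencies add up to $60$. For kind III, one has
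$t_i=\val c_i-2$.

\subsection{The computation of Degtyarev and Rams}\label{s.DR}
The components of $\Pi$ and $\sec_i$ are $\tA_2$, $\bA_3$, $\bA_2$, or $\bA_1$.
Such graphs are ordered in \cite[\S3.1]{DR} as follows:
$\Theta'\preccurlyeq\Theta''$ if $|\Theta'|<|\Theta''|$, or if the sizes are
equal and the quadruple $(\tilde a_2,a_3,a_2,a_1)$ counting the components of
$\Theta'$ is lexicographically greater than or equal to that of~$\Theta''$.

\begin{definition}\label{def.visible}
A triangle is \emph{visible} if $|\Pi|\ge14$ and, for some numbering of its
lines, one of the following holds:
\begin{itemize}
\item[(V1)] $|\Pi|+3t_1\ge52$ and $\rank(\Pi\cup\sec_1)\ge19$;
\item[(V2)] $|\Pi|+t_1+2t_2\ge52$ and $\sec_2\preccurlyeq\sec_1\preccurlyeq\Pi$.
\end{itemize}
\end{definition}

The \emph{saturation list} of a graph consists of the configurations of lines and
exceptional curves given by all geometric finite index extensions of its
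lattice, see \cite[\S A.1.3]{DRoct}. The algorithm of \cite[\S\S3.3--3.5]{DR}
builds graphs step by step. A graph that reaches rank~$20$ is \emph{discarded},
after its saturation list has been computed. We use the following facts, all
stated in \cite[\S3.6]{DR}.
\begin{itemize}
\item[(F1)] The algorithm is run for all graphs $\Pi\cup\Theta$, where $\Theta$
is a set of sections adjacent to $c_1$ only, $|\Pi|\ge14$,
$\Theta\preccurlyeq\Pi$, and $|\Pi|+3|\Theta|\ge52$. The graphs that survive have
rank $18$ or~$19$.
\item[(F2)] The survivors of rank~$19$ are treated by the aggressive version
\cite[\S3.5]{DR}: their saturation lists are examined, and they are extended in
all ways by a vertex of $\sec_2$ that raises the rank to~$20$.
\item[(F3)] The survivors of rank~$18$ are extended by all sets
$\sec_2\preccurlyeq\Theta$ such that $|\Pi|+|\Theta|+2|\sec_2|\ge52$, and nothing
survives. As pointed out in \cite[\S3.6]{DR}, a further run for $\sec_3$ is never
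needed.
\item[(F4)] All configurations of at least $48$ lines in the saturation lists of
the discarded graphs were recorded. The only singular quartic with $52$ lines
among them is $X_{52}$ (the last remark of \cite[\S3.6]{DR}).
\end{itemize}

\begin{corollary}\label{cor.DR}
Let $\Sigma$ be a visible triangle on a singular quartic $X$ with $52$ lines, and
put $\Gamma_\Sigma=\Pi\cup\sec_1\cup\sec_2\cup\sec_3$. Then
$\rank\Gamma_\Sigma\ge19$. If the rank is~$20$, then $X\cong X_{52}$. If it
is~$19$, then $\Gamma_\Sigma$ contains one of the graphs in \textup{(F2)}.
\end{corollary}

\begin{proof}
If $\sec_1\preccurlyeq\Pi$, put $\Theta=\sec_1$. Otherwise (V1) holds and
$t_1\ge14$. As $\rank\Pi\ge2+\frac23|\Pi|>11$, we can then choose
$\Theta\subset\sec_1$ of size $13$ with
$\rank(\Pi\cup\Theta)=\rank(\Pi\cup\sec_1)$. In both cases (F1) applies to
$\Pi\cup\Theta$.

If this graph has rank~$20$, it contains a discarded graph. If it has rank~$18$,
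then (V2) holds and $\Gamma_\Sigma$ contains a discarded graph by~(F3). If it has
rank~$19$ and $\rank\Gamma_\Sigma=20$, the rank is raised by a line of $\sec_2$
or $\sec_3$. Since $\Pi\cup\Theta$ is symmetric in $c_2,c_3$, this gives a
discarded graph by~(F2). Finally, if $X$ contains a discarded graph, then
$\NS(\tilde X)$ is a finite index extension of its lattice, and (F4) applies.
\end{proof}

\section{Moments of the Gram matrix}\label{S.moments}

\subsection{The second moment}\label{s.second}
Let $X$ be a quartic with $N$ lines. The form $\ip xy=-x\cdot y$ is positive
definite on $h^\perp\subset\NS(\tilde X)\otimes\mathbb R$. We enlarge this space,
if necessary, to a Euclidean space $V$ of dimension~$19$. Put
\[
v_l=l-\tfrac14h,\qquad u=\sum_lv_l,\qquad \Phi x=\sum_l\ip x{v_l}v_l,\qquad
\eps_l=\ip u{v_l}=2+\tfrac14N-\val l,
\]
and $U=|u|^2=\sum\eps_l$. For a class $x\in h^\perp$ we have
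$\ip{\Phi x}x=\sum(x\cdot l)^2$. The operator $\Phi$ on $V$ has the same non-zero
eigenvalues as the Gram matrix $2I-A+\frac14J$ of the vectors~$v_l$, where $A$ is
the adjacency matrix and $J$ is the matrix of ones. Therefore,
\begin{equation}\label{eq.tr}
\tr\Phi=\tfrac94N,\qquad \tr\Phi^2=6N+\tfrac3{16}N^2-\tfrac12U.
\end{equation}
Recall that, for a non-negative convex function $g$ and orthonormal
vectors~$x_i$,
\begin{equation}\label{eq.Jensen}
\sum_ig\bigl(\ip{\Phi x_i}{x_i}\bigr)\le\tr g(\Phi).
\end{equation}

\begin{lemma}\label{lem.roots}
Let $O$ be a singular point of Milnor number~$r$, and let
$x_1=e_O/\sqrt2$, $x_2,\dots,x_r$ be an orthonormal basis of the span of the
exceptional curves over~$O$. Then $\ip{\Phi x_1}{x_1}=n_O/2$ and
$\sum_{i\ge2}\ip{\Phi x_i}{x_i}\le(r-1)n_O/4$.
\end{lemma}

\begin{proof}
The first equality is clear. A line through $O$ meets a single exceptional curve
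over~$O$, of multiplicity one in~$e_O$. Hence its projection to the span is, up
to sign, a minuscule weight. The square of such a weight is $i(r+1-i)/(r+1)$ for
$\bA_r$, $1$ or $r/4$ for $\mathbf D_r$, $4/3$ for $\mathbf E_6$, and $3/2$ for
$\mathbf E_7$. It is thus at most $(r+1)/4$, of which $1/2$ is along~$x_1$.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add.mu}]
By \eqref{eq.tr},
\begin{equation}\label{eq.seven}
\tr(\Phi-7)^2+\tfrac12U=\tfrac3{16}(68-N)^2+64.
\end{equation}
Since $\ip u{e_O}=-n_O$, we have $U\ge\sum n_O^2/2$. By \eqref{eq.Jensen},
Lemma~\ref{lem.roots}, and $n_O\le8$, a point of Milnor number $r$ contributes to
the left hand side of \eqref{eq.seven} at least
\[
(7-\tfrac12n_O)^2+\tfrac14n_O^2+25(r-1)\ge\tfrac{49}2r.
\]
This is the stated inequality. The numerical bounds follow, as $N<68$.
\end{proof}

\subsection{The third moment}
Let now $N=52$, so that $\eps_l=15-\val l$ and $\mu\le4$. Denote by $\Delta$ the
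number of triangles and put
\[
\Lambda=6\Delta+\sum_l\psi(\eps_l),\qquad \psi(\eps)=\tfrac34\eps(5-\eps),\qquad
\varphi(\theta)=6\theta^2+\theta^3 .
\]
For $B=2I-A$ and the vector of ones $\mathbf 1$, we have
\[
\tr B^3=5096-6U-6\Delta,\qquad \mathbf1^tB^2\mathbf1=\sum(13-\eps_l)^2,\qquad
\mathbf1^tB\mathbf1=U-676.
\]
Expanding $\tr(B+\frac14J)^3$, we get
$\tr\Phi^3=7293-6\Delta-\frac{63}4U+\frac34\sum\eps_l^2$. Together with
\eqref{eq.tr}, this gives
\begin{equation}\label{eq.moments}
\tr(\Phi-6)^2=99-\tfrac12U,\qquad \tr\bigl((12-\Phi)(\Phi-6)^2\bigr)=\Lambda-489.
\end{equation}

\begin{lemma}\label{lem.third}
Let $N=52$, and let $x_i\in V$ be orthonormal vectors such that
$\theta_i:=6-\ip{\Phi x_i}{x_i}\ge0$.
\begin{enumerate}
\item If $\frac12U+\sum\theta_i^2\ge62$, then
$\Lambda\ge485+\sum\varphi(\theta_i)$.
\item If $\frac12U+\sum\theta_i^2\ge60$ and there is a plane of kind \textup{I}
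whose four lines have valency~$15$, then $\Lambda\ge495+\sum\varphi(\theta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.Jensen}, the eigenvalues of $\Phi$ below $6$ contribute at least
$\sum\theta_i^2$ and $\sum\varphi(\theta_i)$, respectively, to the two traces in
\eqref{eq.moments}. Write the other eigenvalues as $6+d_j$ with
$d_1\ge d_2\ge\dots\ge0$. Each contributes $d_j^2(6-d_j)$ to the second trace.

In case (1), $\sum d_j^2\le37$. Thus only the contribution of $d_1$ can be
negative, and it is at least $37(6-\sqrt{37})>-4$.

In case (2), $\sum d_j^2\le39$. Let $c_0,\dots,c_3$ be the four lines and
$x=\sum a_ic_i$ with $\sum a_i=0$. Then $|x|^2=3\sum a_i^2$ and
$\ip{\Phi x}x=(9+12)\sum a_i^2$, so that $d_3\ge1$. Hence again $d_1^2\le37$,
whereas $d_2,d_3\in[1,5]$ contribute at least $5$ each.
\end{proof}

\section{Pairs of pencils}\label{S.pairs}

\subsection{A trace inequality}\label{s.trace}
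Let $\Sigma$ be a triangle of kind I or II in which $c_1$ is regular. Consider the
classes $c_0=h-c_1-c_2-c_3$ and $F_i=h-c_i$, and the sets
$T_0=\Pi\setminus\Sigma$ and $T_1=\sec_1$. They are obtained from $\Pi$ and
$\Pi(c_1)$ by removing one fiber, of class $F_0$ and $F_1$, respectively. Let
$(p_i,q_i)$, $i=0,1$, be the types of these two pencils. Then $T_i$ has $q_i$
isolated vertices and $a_i=p_i-1$ other components.

For $l\in T_i$, the vector $w_l=l-\frac13F_i$ is orthogonal to $c_0,\dots,c_3$,
and
\[
\ip{w_l}{w_m}=-l\cdot m\quad(l,m\in T_i),\qquad
\ip{w_l}{w_m}=\tfrac13-l\cdot m\quad(l\in T_0,\ m\in T_1).
\]
Choose an edge in each of the $a_i$ components. Let $W_i$ be the span of the
vectors~$w_l$, where $l\in T_i$ is isolated or belongs to a chosen edge, and let
$\pr_i$ be the orthogonal projection to~$W_i$. Then $\dim W_i=18-\alpha_i$, where
$\alpha_i=20-2p_i-q_i$. Denote by $x$ the number of adjacent pairs formed by an
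isolated vertex of $T_0$ and one of~$T_1$.

Each $W_i$ is an orthogonal sum of summands given by the isolated vertices and the
chosen edges, so $\tr(\pr_0\pr_1)$ is a sum over pairs of summands. Two isolated
vertices contribute $\frac19$ if they are adjacent and $\frac1{36}$ otherwise. A
line of one set is adjacent to at most one line in each fiber of the other. Hence
an isolated vertex and an edge contribute~$\frac19$.

Two edges $lm\subset T_0$ and $l'm'\subset T_1$ contribute $\frac29$. To see this,
complete them by the classes $z=F_0-l-m$ and $z'=F_1-l'-m'$. We have
$z\cdot z'=(l+m)\cdot(l'+m')-1\ge0$: otherwise $z-z'$ would be a root of
degree~$0$ not orthogonal to the regular line~$c_1$. Thus the intersection matrix
of the two triples is non-negative with all row and column sums~$1$. It is a
permutation matrix, and the contribution is
$\frac19(3\cdot\frac49+6\cdot\frac19)=\frac29$.

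Since $\dim(W_0\cap W_1)\le\tr(\pr_0\pr_1)$, we arrive at
\begin{equation}\label{eq.delta}
\begin{gathered}
\rank(\Pi\cup\sec_1)\ge4+\dim W_0+\dim W_1-\tr(\pr_0\pr_1)=18-\delta,\\
\text{where}\quad 18\delta=\alpha_0\alpha_1-72+\tfrac12(3x-q_0q_1).
\end{gathered}
\end{equation}
If the rank equals $18-\delta$, then all eigenvalues of $\pr_0\pr_1$ are $0$
or~$1$, so the two projections commute.

\subsection{Pairs of small rank}

\begin{proposition}\label{prop.pairs}
In the setting of \S\ref{s.trace}, assume that both weights are at least $14$ and
their sum is at least~$32$. If both weights equal~$16$, assume also that one of
the types is $(3,7)$. If $\rank(\Pi\cup\sec_1)\le18$, then, up to order, the two
types are
\begin{enumerate}
\item $(6,0)$ or $(5,3)$, paired with $(4,2)$;
\item $(5,2)$, paired with $(5,0)$, $(4,3)$, or $(5,1)$;
\item $(6,0)$, paired with $(5,0)$ or $(4,3)$; or
\item $(6,1)$, paired with $(4,2)$, and then $x=2$.
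\end{enumerate}
\end{proposition}

\begin{proof}
We must have $\delta\ge0$. The Cauchy--Schwarz inequality for the two sums of the
vectors $w_l$ over the isolated vertices gives
\begin{equation}\label{eq.CS}
x\le\tfrac13q_0q_1+2\sqrt{q_0q_1},
\end{equation}
whence $\alpha_0\alpha_1+3\sqrt{q_0q_1}\ge72$. By \eqref{eq.Euler}, the types of
weight at least $14$, with the value of $\alpha$ as a subscript, are
\[
\begin{array}{ll@{\qquad}ll}
14:&(4,2)_{10},\ (3,5)_9,\ (2,8)_8;&17:&(5,2)_8,\ (4,5)_7;\\
15:&(5,0)_{10},\ (4,3)_9,\ (3,6)_8,\ (2,9)_7;&18:&(6,0)_8,\ (5,3)_7,\ (4,6)_6;\\
16:&(5,1)_9,\ (4,4)_8,\ (3,7)_7;&19:&(6,1)_7,\ (5,4)_6;
\end{array}
\]
and types of larger weight, for which $\alpha\le6$ and $q\le3$. Apart from
(1)--(4), the last inequality leaves eight pairs. We list them with the
restriction given by $\delta\ge0$:
\begin{itemize}
\item[(a)] $(4,5),(3,6)$ with $x\ge21$;
\item[(b)] $(5,2),(3,6)$ with $x\ge10$, and $(5,2),(4,4)$ with $x=8$;
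\item[(c)] $(6,0),(3,5)$, and $(6,0),(5,1)$, and $(5,3),(3,5)$ with $x\ge11$;
\item[(d)] $(4,5),(4,3)$ with $x\ge11$, and $(5,3),(4,3)$ with $x=9$.
\end{itemize}
Case (a) contradicts \eqref{eq.CS}.

Suppose that two isolated vertices $l_1,l_2$ of one set are both adjacent to three
isolated vertices $m_1,m_2,m_3$ of the other. The class
\[
y=2h-c_0-c_1-l_1-l_2-m_1-m_2-m_3
\]
has square $-2$ and degree~$1$, so it is the sum of a line and exceptional curves.
A fourth isolated common neighbor $m_4$ would have $y\cdot m_4=-1$ and would be
this line. This is impossible, since $c_1$ is regular and
$y\cdot c_1=1-m_4\cdot c_1\ne m_4\cdot c_1$. Thus (b) is excluded.

Next, let $\{q_0,q_1\}=\{3,5\}$ and $x\ge12$. Then two of the five vertices can be
taken for $l_1,l_2$, and two more are adjacent to at least two of the~$m_i$ each.
The latter both have negative product with~$y$, which is impossible. Hence
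$x\le11$.

It follows that $\delta=0$ in cases (c) and (d), and $\pr_0$, $\pr_1$ commute. Let
$\{i,j\}=\{0,1\}$. For an isolated vertex $l\in T_i$ and any $m\in T_i$ put
$E_{lm}=18\ip{w_l-\pr_jw_l}{w_m}$. Denote by $x_m$ the number of isolated vertices
of $T_j$ adjacent to~$m$, and by $x_{lm}$ the number of those adjacent to both $l$
and~$m$. Each chosen edge of $T_j$ contributes $4$ or $-2$ to
$18\ip{\pr_jw_l}{w_m}$, and it contributes $4$ if $m=l$. Hence, for $m\ne l$ and
some integer $r\ge0$ depending on $l,m$,
\[
E_{ll}=36-4a_j-q_j-3x_l,\qquad E_{lm}=2a_j-q_j+3x_l+3x_m-9x_{lm}-6r.
\]
As the projections commute, $w_l-\pr_jw_l\in W_i$. Computing the square of this
vector summand by summand, we obtain
\begin{equation}\label{eq.frame}
108E_{ll}=3\sum_{m\text{ isolated}}E_{lm}^2
+4\sum_{mm'\text{ chosen}}\bigl(E_{lm}^2+E_{lm}E_{lm'}+E_{lm'}^2\bigr).
\end{equation}

All $E_{lm}$ are congruent to $-(a_j+q_j)$ modulo~$3$. If this residue is not
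zero, \eqref{eq.frame} gives $3(a_i+q_i)\equiv0\bmod9$. In case (c), both numbers
$a+q$ belong to $\{5,7\}$, a contradiction.

In case (d) we choose $i$ so that $q_i=3$ and find isolated vertices $l,m\in T_i$
such that
\begin{equation}\label{eq.full}
x_l=q_j,\qquad E_{lm}\equiv2\bmod4.
\end{equation}
For the first pair, take $T_i$ from the pencil of type $(4,3)$. Then
$E_{ll}=19-3x_l$. Modulo~$4$, \eqref{eq.frame} shows that the three terms of the
first sum are even. Thus the three numbers $x_l\le5$ are odd with sum~$11$, and we
can choose $l,m$ with $x_l=5$ and $x_m\ge3$. Then $E_{ll}=4$, $E_{mm}\le10$, and
$E_{lm}=16-6(x_m+r)$. Since $E_{lm}^2\le E_{ll}E_{mm}$, we get $E_{lm}=-2$.

For the second pair, take $T_i$ from the pencil of type $(5,3)$. Then $E_{ll}=12$
and $E_{lm}=-6-6r$ for all isolated $l\ne m$. This $3\times3$ matrix is positive
semidefinite, so $E_{lm}=-6$.

If $x_l=q_j$, then $E_{lm}$ is even for every $m\in T_i$, and $4\mid E_{ll}$.
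Modulo~$16$, \eqref{eq.frame} now shows that $4\mid E_{lm}$ for each of the three
isolated vertices~$m$. This contradicts~\eqref{eq.full}.
\end{proof}

\section{Quartics without visible triangles}\label{S.invisible}

\begin{definition}
A quartic with $52$ lines is \emph{balanced} if
\begin{itemize}
\item in each plane of kind I, all four lines have valency $15$;
\item in each plane of kind II, both singular lines have valency~$13$, both
regular lines have valency at most~$14$, and $n_O\in\{6,8\}$;
\item there are no triangles of kind III.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop.invisible}
A singular quartic with $52$ lines and no visible triangle is balanced.
\end{proposition}

The proof occupies this section. Let $X$ be such a quartic. By \eqref{eq.count}
and (V2),
\begin{equation}\label{eq.rule}
\text{\parbox{0.8\textwidth}{if $|\Pi|\ge14$ and $|\Pi|>\max t_i$, then the
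triangle is of kind I or II, and the two smallest of $t_1,t_2,t_3$ are equal.}}
\end{equation}

\begin{lemma}\label{lem.low}
Let $l$ be a regular line. If $l$ lies in no plane of kind \textup{I}, then
$\val l\le16$. If $\val l\le16$, then $\Pi(l)$ has no component $\bA_2$.
\end{lemma}

\begin{proof}
A plane through $l$ that is not of kind I contributes at most $2$ to $\tau(l)$, and
only if it contains a singular point. Distinct planes contain distinct singular
points, and $\mu\le4$. The first statement follows from \eqref{eq.Euler}.

A component $\bA_2$ forms with $l$ a triangle of kind III. By \eqref{eq.V}, its
numbers $t_i$ are bounded by $(14,11,11)$ or, if there is a double line, by
$(14,18,0)$. Then $|\Pi|\ge16$ or $|\Pi|\ge20$, respectively, contrary
to~\eqref{eq.rule}.
\end{proof}

\subsection{Planes of kind I}
Consider a plane of kind I with lines $c_0,\dots,c_3$ of valencies
$k_0\ge\dots\ge k_3$, not all equal to~$15$. For the triangle omitting $c_i$ we
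have $|\Pi|=k_i$, and the three sets of sections have sizes $k_j-3$, $j\ne i$. We
derive a contradiction in five steps.

\smallskip\noindent\emph{Step 1: the valencies are $(18,14,14,14)$ or
$(17,15,14,14)$.}
By \eqref{eq.rule}, $k_2=k_3$. For $(16,16,14,14)$, the triangle omitting $c_3$
satisfies (V2). Hence $k_0\ge17$, the sum $k_0+k_1$ is even and at least~$32$, and
$k_1\ge14$ because $k_0\le20$.

The inequality $|\Pi|+3t_1\ge52$ holds for the pair $c_0,c_1$, taken in the reverse
order if $(k_0,k_1)=(18,14)$. As (V1) fails, the types of $\Pi(c_0)$ and $\Pi(c_1)$
are listed in Proposition~\ref{prop.pairs}. In that list the sum of the weights is
at most~$33$, so $k_0+k_1=32$, as claimed. In view of Lemma~\ref{lem.low} and
\eqref{eq.V}, every line on $X$ has valency at most~$18$.

\smallskip\noindent\emph{Step 2: $\Pi(c_0)$ has no component $\bA_2$.}
Such a component would form with $c_0$ a triangle $\Sigma'$ of kind III. If the
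plane of $\Sigma'$ has a double line, its numbers $t_i$ are bounded by $(16,16,0)$,
contrary to \eqref{eq.rule}. Otherwise the fourth line $s'$ of this plane is an
isolated vertex of $\Pi(c_0)$, and the weight of $\Pi(c_0)$ exceeds~$k_0$. This
leaves only case (4) of Proposition~\ref{prop.pairs}, with $k_0=18$. That case then
applies to each pair $c_0,c_j$, $j=1,2,3$.

For each $j$, the line $s'$ is adjacent to both isolated vertices of $\Pi(c_j)$. It
also meets, in $\mathbb P^3$, a line in each of the three other split planes through
$c_j$ given by the type $(4,2)$. Counting $\Sigma'$, we get
$|\Pi(s')|\ge3+3\cdot5=18$, whereas $t_i\le16$ for~$\Sigma'$. This
contradicts~\eqref{eq.rule}.

Thus the weights equal the valencies, and we are left with the pairs
\begin{equation}\label{eq.four}
(6,0),(4,2);\qquad(5,3),(4,2);\qquad(5,2),(5,0);\qquad(5,2),(4,3).
\end{equation}
By \eqref{eq.delta} and $x\le q_0q_1$, they have $\delta\le\frac49$, $\frac29$,
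$\frac49$, $\frac13$, respectively.

\smallskip\noindent\emph{Step 3: neither $\Pi(c_0)$ nor $\Pi(c_1)$ has a component
$\bA_3$.}
Let $\{i,j\}=\{0,1\}$, and let $l_1,l_2,l_3$ be such a chain in $T_i$, with the
chosen edge $l_1l_2$. Its plane is of kind II, with the singular point
$O=l_1\cap l_3$. The vector $\omega=w_{l_1}+2w_{l_2}+3w_{l_3}$ has square $12$ and
is orthogonal to~$W_i$. A line $m\in T_j$ meets this plane at one point. Either $m$
is adjacent to exactly one $l_k$ and $\ip\omega{w_m}=2-k$, or $m$ passes through
$O$ and $\ip\omega{w_m}=2$.

We estimate $\frac1{12}|\pr_j\omega|^2$. An isolated vertex of $T_j$ that misses
$O$ contributes at most $\frac1{24}$. A chosen edge that misses $O$ contributes
$\frac1{18}$, since its lines are adjacent to distinct~$l_k$. The lines of $T_j$
through $O$ lie in one fiber. If this fiber contains three lines, one of them is
adjacent to the regular line~$l_2$ and so misses~$O$. Hence the lines through $O$
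are either at most two isolated vertices, contributing $\frac1{24}+\frac18$ each,
or the ends of a chain $\bA_3$ whose middle line is adjacent to~$l_2$. In the
latter case the chosen edge contributes $\frac1{18}+\frac16$. Therefore,
\[
\tfrac1{12}|\pr_j\omega|^2\le\tfrac1{18}a_j+\tfrac1{24}q_j+\tfrac14.
\]
The right hand side is less than $\frac79$ for the type $(5,3)$ and less than
$\frac59$ for the other types in~\eqref{eq.four}, except that it equals $\frac59$
for $(5,2)$. We need, and claim, the statement only when $T_j$ does not come from a
pencil of type $(5,2)$, that is, for $\Pi(c_0)$ always and for $\Pi(c_1)$ when
$k_0=18$. In these cases $\delta+\frac1{12}|\pr_j\omega|^2<1$. Replacing $W_i$ with
$W_i\oplus\mathbb R\omega$ in \eqref{eq.delta}, we find that the rank exceeds~$18$,
a contradiction.

\smallskip\noindent\emph{Step 4: $k_0\ne17$.}
Otherwise $T_0=4\tA_2+2\bA_1$. The pencil $\Pi(c_3)$ has $14$ lines and no
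component $\bA_2$, so $T_1\preccurlyeq T_0\preccurlyeq\Pi(c_3)$. As
$14+14+2\cdot12=52$, the triangle omitting $c_3$ satisfies~(V2).

\smallskip\noindent\emph{Step 5: $k_0\ne18$.}
Let $b>0$ be the number of planes of kind I with valencies $(18,14,14,14)$, and let
$r$ be the number of lines of valency $18$ in them. By Steps 1--4, each such line
lies in at least five of these planes, and each of the other lines in these planes
lies in exactly four.

Fix one of the planes. Through each of its three lines of valency $14$ there are
three more planes. The nine lines of valency $18$ in these planes are distinct,
since a line outside the fixed plane is adjacent to only one of its lines. Hence
$r\ge10$ and $b\ge50$. The number $3b/4$ of lines of valency $14$ in the $b$ planes
is an integer, so $b\ge52$. We have found at least $10+39$ regular lines, contrary
to Lemma~\ref{lem.48}.

\subsection{Planes of kinds II and III}
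By what we have just proved and Lemma~\ref{lem.low}, all valencies are at
most~$16$. For a triangle of kind III, the numbers $t_i$ are bounded by
$(14,11,11)$ or $(14,14,0)$, contrary to \eqref{eq.rule}.

Consider a plane of kind II, in the notation of \S\ref{s.triangles}. Put
$t_0=\val s-2$ and $n=n_O-2\le6$. Then
\[
t_0+t_1+t_2+t_3+n=48.
\]
By symmetry, we may assume that $t_2\le t_1\le13$ and $t_3\le t_0\le11$. By
\eqref{eq.count}, both triangles in the plane have $|\Pi|\ge14$. Hence, by
\eqref{eq.rule}, the two smallest entries are equal in each of the triples
$(t_1,t_2,t_3)$ and $(t_1,t_2,t_0)$.

If $t_1=t_2$, then $t_1\le t_3$, and $n\le6$ leaves
$(t_1,t_2,t_3,t_0)=(11,11,11,11)$ with $n_O=6$, or $(10,10,11,11)$ with $n_O=8$.
This is what is allowed on a balanced quartic.

If $t_1>t_2$, then $t_2=t_3=t_0$, and
\[
(|\Pi|,\val c_1,n_O)=(19,15,8),\ (18,16,7),\ (17,15,5),\ \text{or}\ (16,16,4).
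\]
In all four cases $|\Pi|+3t_1\ge52$, so $\rank(\Pi\cup\sec_1)\le18$. The weight of
$\Pi(c_1)$ is $\val c_1$. Every split plane through $s$ contains another line
through~$O$, so the type $(p,q)$ of $\Pi$ has $p\le n_O-1$. Thus $p\le4$ in the
third case, and $(p,q)=(3,7)$ in the fourth. Each of the four cases contradicts
Proposition~\ref{prop.pairs}. This completes the proof of
Proposition~\ref{prop.invisible}. \qed

\section{Balanced quartics}\label{S.balanced}

\begin{proposition}\label{prop.balanced}
A balanced quartic is smooth.
\end{proposition}

Assume that $X$ is balanced and singular. Recall that $\mu\le4$ and that, by
Lemma~\ref{lem.48}, $X$ has at least four singular lines.

\subsection{Split planes}

\begin{lemma}\label{lem.exists}
The quartic $X$ has a plane of kind \textup{I}.
\end{lemma}

\begin{proof}
Suppose that it has none. Let $O$ run over the singular points that lie in planes
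of kind II. Let $b_O$ be the number of these planes through~$O$, and $j_O$ the
number of lines through $O$ in them, so that $b_O\le\binom{j_O}2$. These $j_O$
lines have valency~$13$, and any two of them have at most two common neighbors.
Hence
\[
13j_O\le52-n_O+j_O(j_O-1).
\]
This gives $j_O\le5$, $b_O\le10$ for $n_O=6$, and $j_O\le4$, $b_O\le6$ for $n_O=8$.

By \eqref{eq.Euler}, the valency of a regular line exceeds $12$ by at most the
number of planes of kind II containing it, and a singular line in no such plane has
valency at most~$12$. Therefore, $U\ge156-\sum(2b_O+j_O)$. Take the vectors
$e_O/\sqrt2$, for which $\theta_O=3$ or~$2$, respectively. Then
\[
\tfrac12U+\sum\theta_O^2\ge78-\sum\bigl(b_O+\tfrac12j_O-\theta_O^2\bigr)\ge62.
\]
We have $\Delta=2\sum b_O$, and $\psi\le\frac92$ on the integers. Thus
Lemma~\ref{lem.third}(1) gives
\[
485\le234+\sum\bigl(12b_O-\varphi(\theta_O)\bigr)\le234+4\cdot40,
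\]
a contradiction.
\end{proof}

Let $C$ be the set of lines lying in planes of kind I, and let $p_l$ be the number
of these planes through $l\in C$. Such a line has valency $15$ and lies in no plane
of kind II. Hence $\Pi(l)$ has type $(p_l,15-3p_l)$, and $p_l\ge2$
by~\eqref{eq.Euler}.

\begin{lemma}\label{lem.four}
One has $n_O\le4$ for each singular point~$O$. In particular, all triangles are of
kind \textup{I}.
\end{lemma}

\begin{proof}
Assume that $n_O\ge5$, and call a line of $C$ \emph{special} if it is adjacent to
two lines through~$O$. Each plane of kind I contains a special line. Fix one such
plane. Each of its non-special lines lies in a second plane of kind I, and so is
adjacent to a special line outside the fixed plane. An outside line is adjacent to
only one of the four lines. Hence there are at least four special lines.

A special line $l$ spans with $O$ a split plane without triangles, in which $l$ is
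the only regular line. Two of the three residual lines pass through~$O$. If so does
the third, the plane is a component of the tangent cone at~$O$. Otherwise the plane
is spanned by $O$ and two more singular points. As $\mu\le4$, there are at most
$0+3$ such planes if $O$ is a node, and at most $2+1$ otherwise. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem.nosplit}
No split plane contains a singular point of~$X$.
\end{lemma}

\begin{proof}
Let a split plane contain $\sigma$ singular points, $1\le\sigma\le4$. Each line
outside the plane passes through one of them or is adjacent to a simple component
of the section. If the section is not reduced, this allows at most
$3\sigma+2\cdot15\le42$ outside lines, which is too few.

Let the section be reduced. There are $48$ outside lines, and at most $2\sigma$ of
them pass through the singular points. As the plane has no triangle, it contains at
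most one regular line. Such a line has at most $12$ outside neighbors, and if it
exists, then $\sigma\le3$. For a singular line $m$ of the plane, the fiber of its
pencil in this plane has Euler number at least~$4$, and the neighbors of $m$ are
pairwise non-adjacent. By \eqref{eq.Kodaira}, $m$ has at most $10$ outside
neighbors.

The total is at most $12+30+6$ or $40+8$, so all these bounds are attained. In
particular, some line $m$ of the plane contains two singular points $O,O'$, and
there is an outside line $m'$ through~$O$. The plane spanned by $m$ and $m'$
contains at most one neighbor of~$m$, since another component of its section passes
through~$O'$. By \eqref{eq.Kodaira}, the Euler number of this fiber is more than
twice the number of neighbors in it. Hence $m$ has fewer than $10$ outside
neighbors, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.balanced}}
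By Lemma~\ref{lem.nosplit}, a singular point not on a line $l$ adds at least $1$ to
the count $3p+2q$ of the Euler numbers in the pencil of~$l$. For $l\in C$ this
gives $p_l\ge3$.

For $m\notin C$, no plane through $m$ is split. Thus $m$ meets at most $12$ lines
in $\mathbb P^3$, and at most $11$ if it misses a singular point. If $m$ contains
all singular points, it meets at least three other singular lines at these points,
and so $\val m\le9$. Therefore,
\begin{equation}\label{eq.val}
\val m\le11\quad\text{for $m\notin C$},\qquad
\val m\le\max\{9,12-n_O\}\quad\text{for $m\ni O$}.
\end{equation}
In particular, $\psi(\eps_m)\le3$ for $m\notin C$, whereas $\psi(\eps_l)=0$ for
$l\in C$. Note also that $\psi(\eps)\le0$ for $\eps\ge5$, and
$\psi(6+k)\le-\frac92-6k$ for integers $k\ge0$.

Let $c=|C|$, and let $b$ be the number of planes of kind I, so that
$6\Delta=24b$. For each such plane $K$,
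\begin{equation}\label{eq.c}
c\ge4+3\sum_{l\subset K}(p_l-1)\ge28.
\end{equation}
A line $m\notin C$ is adjacent to exactly one line $l$ of each plane of kind I. It
is an isolated vertex of $\Pi(l)$, so $p_l\le4$. Hence $b\le4\val m$.

Choose $O$ with the maximal value $n=n_O\le4$, and let $m_1,\dots,m_n$ be the lines
through~$O$. If $\mu=1$, then $n=4$. If $\mu\ge2$, Lemma~\ref{lem.roots} provides
two orthonormal vectors with $\theta_i\ge6-\frac n2$, to which we apply
Lemma~\ref{lem.third}(2).

\smallskip\noindent\emph{The case $n\le1$.}
There are four singular points with $n_O=1$. By \eqref{eq.Jensen},
$\tr(\Phi-6)^2\ge4(\frac{11}2)^2>99$, contrary to \eqref{eq.moments}.

\smallskip\noindent\emph{The case $n=2$.}
Here $\eps_{m_i}\ge5$ and $b\le40$. Since $|v_{m_1}+v_{m_2}|^2=5$, the
Cauchy--Schwarz inequality gives $U\ge20$. Thus $\frac12U+2\cdot5^2\ge60$, and
$\Lambda\ge495+2\varphi(5)=1045$. On the other hand, at most $24$ lines are
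outside~$C$, so $\Lambda\le24\cdot40+3\cdot22=1026$.

\smallskip\noindent\emph{The case $n=3$.}
Here $\eps_{m_i}\ge6$ and $b\le36$. Since $|\sum v_{m_i}|^2=\frac{33}4$, we have
$U>39$. Thus $\frac12U+2(\frac92)^2\ge60$, and
$\Lambda\ge495+2\varphi(\frac92)>920$. On the other hand,
$\Lambda\le24\cdot36+3\cdot21-\frac{27}2<914$.

\smallskip\noindent\emph{The case $n=4$.}
By \eqref{eq.val}, $\val m_i\le9$. Write $\sum\val m_i=36-y$. By
Lemma~\ref{lem.nosplit}, no line is adjacent to two of the~$m_i$. Hence each line in
a plane of kind I is adjacent to exactly one, and $c\le36-y$. Now \eqref{eq.c} gives
$\sum_{l\subset K}p_l\le14$, and $p_l\ge3$ implies
$\sum_{l\subset K}p_l^{-1}\ge\frac76$. Summing over all~$K$, we get
$c\ge\frac76b$. Therefore,
\begin{gather*}
b\le\tfrac67(36-y),\qquad U\ge24+y+4(48-c)\ge72+5y,\\
\Lambda\le24b+3(48-c)-18-6y\le126+\tfrac{41}2b-6y.
\end{gather*}
In particular, $b\le30$ and $\Lambda\le741$. If $\mu\ge2$, then
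Lemma~\ref{lem.third}(2) gives $\Lambda\ge495+2\varphi(4)=815$. If $y\ge5$, then
$b\le26$ and $\Lambda\le629$, whereas the single vector $e_O/\sqrt2$ gives
$\Lambda\ge495+\varphi(4)=655$.

There remains the case $\mu=1$, $y\le4$. The class $z=h-\sum m_i-2e_O$ is orthogonal
to $h$ and $e_O$, and $z^2=-4$. It has product $0$ with the $36-y$ neighbors of the
$m_i$, and product $1$ with the other $16+y$ lines, including the~$m_i$. Hence the
matrix of the form $\ip{(6-\Phi)\,\cdot\,}{\,\cdot\,}$ on the orthonormal pair
$e_O/\sqrt2$, $z/2$ is
\[
\begin{pmatrix}4&-\sqrt2\\-\sqrt2&\beta\end{pmatrix},\qquad\beta=2-\tfrac14y.
\]
It is positive definite, and its eigenvalues $\theta_1,\theta_2$ satisfy
\[
\theta_1^2+\theta_2^2=20+\beta^2,\qquad
\varphi(\theta_1)+\varphi(\theta_2)=208+6\beta+6\beta^2+\beta^3.
\]
Since $\frac12U+20+\beta^2\ge60$, Lemma~\ref{lem.third}(2) applies to the two
eigenvectors. The two bounds on $\Lambda$ are
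\[
\begin{array}{l|ccc}
&y=0&y=1&2\le y\le4\\\hline
b\le&30&30&29\\
\Lambda\le&741&735&709\\
\Lambda\ge&747&737&716
\end{array}
\]
This contradiction completes the proof. \qed

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.visible}}\label{proof.visible}
A singular quartic with $52$ lines and no visible triangle would be balanced by
Proposition~\ref{prop.invisible}, and hence smooth by
Proposition~\ref{prop.balanced}. \qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
By Theorem~\ref{th.visible}, $X$ has a visible triangle~$\Sigma$. By
Corollary~\ref{cor.DR}, either $X\cong X_{52}$ or $\rank\Gamma_\Sigma=19$. The
quartic $X_{52}$ is rigid, since it contains a graph of rank~$20$ by~(F4).

Assume that $\rank\Gamma_\Sigma=19$. Let $S$ be the primitive hull of the lattice
spanned by $h$ and~$\Gamma_\Sigma$. The deformations of $(\tilde X,h)$ preserving
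$S$ give a non-trivial one-parameter family of quartics. Let $X'$ be a very general
member, so that $\NS(\tilde X')=S$.

The lines of $\Gamma_\Sigma$ deform to lines on~$X'$. If $\Sigma$ is of kind III,
these are all $52$ lines. Otherwise only $s$ is missing from $\Gamma_\Sigma$. The
class $h-c_1-c_2-c_3\in S$ is effective on $\tilde X'$ and contains a line~$s'$,
which specializes to~$s$. Thus $X'$ has at least $52$ lines in all cases, and $X$ is
not rigid. This proves the last statement of the theorem. If $X'$ is singular, it
has exactly $52$ lines by \cite[Theorem~1.1]{DR}, and we are in case~(2).

It remains to show that $X'$ is not smooth. Otherwise, by \cite[Theorem~1.2]{DR},
its configuration is $\mathbf Z_{52}$ or $(52)$. The types of the pencils $\Pi(l)$
with $p>0$ in these two configurations are
\[
(6,0)^4(4,4)^{12}(4,2)^{24}(2,8)^{12}\qquad\text{and}\qquad(4,3)^{48},
\]
respectively. (See \cite[Table~1]{D} for the former. The latter is recorded with the
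entry $(52)$ in the source file of Table~1 in the arXiv version of~\cite{DR}.) Thus
a line of $X'$ that lies in a plane of kind I lies in at least two such planes.

If $\Sigma$ is of kind II on~$X$, its singular line therefore lies on $X'$ in a plane
of kind I not containing~$s'$. The four lines of this plane belong to
$\Gamma_\Sigma$, so they are pairwise adjacent, and hence regular, on $X$ as well.
This is a contradiction. Otherwise $X$ and $X'$ have the same graph of lines. For
$\mathbf Z_{52}$, all $52$ lines of $X$ are then regular, contrary to
Lemma~\ref{lem.48}. For $(52)$, the quartic $X$ is balanced, contrary to
Proposition~\ref{prop.balanced}. \qed

\end{document}
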